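\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Contractive representations of noncommutative $H^\infty$]{Contractive representations of noncommutative $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a version of Sz.-Nagy's dilation theorem for Arveson's finite maximal subdiagonal algebras. Every weak* continuous contractive representation of such an algebra $A \subset M$ is contractive on all rows and columns. It extends uniquely to a positive map on $M$, and this map is normal and satisfies the Schwarz inequality. If $M$ is of type I, or if the diagonal of $A$ has central or finite dimensional relative commutant in $M$, then the representation is completely contractive and dilates to a normal $*$-representation of $M$.
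\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems connect $H^\infty$ of the disk with $L^\infty$ of the circle. One is Szeg\H{o}'s: every invertible positive function in $L^\infty$ is the modulus of an outer function. The other is the dilation theorem of Sz.-Nagy \cite{SN}, which implies that every weak* continuous contractive representation of $H^\infty$ is the compression of a normal $*$-representation of $L^\infty$. In particular such a representation is \emph{completely} contractive, so that norm inequalities for scalar functions imply those for matrices of functions.

The first theorem has been generalized to Arveson's finite maximal \emph{subdiagonal algebras} $A \subset M$ (definitions are given at the end of this introduction). The bounded case is in \cite{Ar}, and Blecher and Labuschagne \cite{BL4} carried the theory of outers as far as elements of determinant zero. The second theorem has been proved for particular noncommutative algebras, each time using their special structure. Matrix units are used for triangular matrices \cite{MM}, and finite dimensional approximation for nest algebras \cite{PPW} and hyperfinite triangular algebras \cite{MS}. Mlak's theorem \cite{Ml} for ordered groups uses the order. A general subdiagonal algebra comes with none of these.

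Subdiagonal algebras are logmodular in the sense of \cite{BL1}. Paulsen and Raghupathi \cite{PR}, continuing work of Foia\c{s} and Suciu \cite{FS}, asked whether contractive representations of logmodular algebras are completely contractive. They obtained a positive extension to the containing $C^*$-algebra under the assumption that the representation is $2$-contractive. Juschenko \cite{Ju} settled the question in finite dimensions.

Here we derive matrix inequalities from outer factorization and Jensen's formula. Throughout, a \emph{representation} of $A$ is a unital homomorphism $\rho : A \to B(H)$, and we apply it to matrices entry by entry. Our first theorem holds for every finite maximal subdiagonal algebra, and assumes no matrix inequality at all.

\begin{theorem}\label{main1}
Let $A$ be a finite maximal subdiagonal algebra in $M$, and let $\rho$ be a weak* continuous contractive representation of $A$.
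\begin{enumerate}
\item[(i)] $\|\rho(v)\| \leq \|v\|$ for every row and every column $v$ with entries in $A$.
\item[(ii)] $\rho$ has exactly one positive linear extension $L : M \to B(H)$. This map is normal, and $L(x)^* L(x) \leq L(x^*x)$ for all $x \in M$.
\end{enumerate}
\end{theorem}

To pass from rows to arbitrary matrices we need to average over the diagonal $\D = A \cap A^*$. Let $E$ be the trace preserving conditional expectation of $M$ onto $\D' \cap M$, and let $T$ be the center valued trace of $M$.

\begin{definition}\label{ai}
We say that $\D$ is \emph{almost irreducible} in $M$ if for each $\eta > 0$ there are a central projection $e \in M$ with $\tau(1-e) < \eta$, and a constant $C$, such that
$$E(x) \, e \leq C \, T(x) \, e, \qquad x \in M_+ .$$
\end{definition}

This holds in each of the following cases.
\begin{enumerate}
\item[(a)] $M$ is of type I and $\D$ is arbitrary. Indeed $x \leq k\, T(x)$ for positive $x$ in the summand of type I$_k$.
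\item[(b)] $\D' \cap M$ is the center of $M$. Then $E = T$.
\item[(c)] $\D' \cap M$ is finite dimensional. Then $\|E(x)\|$ is dominated by a multiple of $\tau(x)$ for $x \geq 0$, and we apply this under each of the finitely many minimal central projections of $M$.
\end{enumerate}

\begin{theorem}\label{main2} {\rm (Noncommutative Sz.-Nagy theorem)} \
Let $A$ be a finite maximal subdiagonal algebra in $M$ whose diagonal is almost irreducible. Then every weak* continuous contractive representation $\rho : A \to B(H)$ is completely contractive. There is a normal unital $*$-representation $\pi$ of $M$ on a Hilbert space containing $H$ such that
$$\rho(a) = P_H \, \pi(a)|_H , \qquad a \in A .$$
\end{theorem}

Thus the dilation theorem holds for all subdiagonal algebras in finite type I algebras, and for all those whose diagonal is an irreducible subfactor of a II$_1$ factor. No hyperfiniteness is assumed. We do not settle the question of \cite{PR} in full. We treat only weak* continuous representations, and we do not know whether the hypothesis on the diagonal can be dropped from Theorem \ref{main2}.

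Both theorems come from an extremal argument. If an entry or a row has zero constant term, then replacing it by an outer factor creates a constant term, whose size is bounded below by a determinant. This is incompatible with extremality unless the entry or row is small. Alternately removing constant terms and inner factors is the idea behind Schur's algorithm and the unwinding series of Coifman and his collaborators (see \cite{CS}). Section 2 contains the determinant estimates, and Theorems \ref{main1} and \ref{main2} are proved in Sections 3 and 4.

We now fix notation; the survey \cite{BL3} may be consulted for background. Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $A$ be a weak* closed unital subalgebra of $M$, and let $\Phi$ be the $\tau$-preserving conditional expectation onto $\D = A \cap A^*$. Then $A$ is a \emph{finite maximal subdiagonal algebra} if $\Phi$ is multiplicative on $A$ and $A + A^*$ is weak* dense in $M$. In that case the same is true of $A^* \subset M$ and of $M_n(A) \subset M_n(M)$. We put $A_0 = A \cap \ker \Phi$, so that $A + A^* = A_0 \oplus A^*$.

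The map $\Phi$ is also applied entrywise. For $X \in M_n(M)$ let $\Tr X \in M$ be the sum of the diagonal entries, and put $\tau_n(X) = \tau(\Tr X)$. For $y \in M_{m,n}(M)$ we write $\|y\|_p^p = \tau_n(|y|^p)$, while $\|y\|$ is the operator norm. The Fuglede--Kadison determinant of an invertible $X \in M_n(M)$ is $\Delta(X) = \exp(\frac1n \tau_n(\log |X|))$. We will use three known results.
\begin{enumerate}
\item[(F1)] Every invertible positive $W \in M_n(M)$ equals $b^*b$ for some invertible element $b$ of $M_n(A)$ \cite[Theorem 4.2.1]{Ar}.
\item[(F2)] $\Delta(\Phi(b)) = \Delta(b)$ for invertible elements $b$ of $M_n(A)$ (Jensen's formula, \cite{La}).
\item[(F3)] There is an absolute constant $c_4$ such that $\|F\|_4 \leq c_4 \|F + G\|_4$ for all $F \in M_{m,n}(A_0)$ and $G \in M_{m,n}(A^*)$. This is the boundedness of the Riesz projection on $L^4$ \cite{MW,Ra}, applied in a square matrix algebra over $M$.
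\end{enumerate}

\section{Outer factors and positive extensions}

In (F1) we may multiply $b$ on the left by a unitary in $M_n(\D)$ to arrange that $\Phi(b) \geq 0$. We call such a $b$ an \emph{outer factor} of $W$.

\begin{lemma}\label{outer}
Let $b$ be an outer factor of an invertible positive $W \in M_n(M)$.
\begin{enumerate}
\item[(i)] If $W \leq 1$, then $\|1 - b\|_2^2 \leq - \tau_n(\log W)$.
\item[(ii)] If $W = f^*f + \epsilon^2 1$ for a row $f \in M_{1,n}(M)$ and some $\epsilon > 0$, then
$$\|\Phi(b)\|_2^2 \geq n \epsilon^2 + \epsilon^2 \, \tau\big(\log (1 + \epsilon^{-2} f f^*)\big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2) and the inequality of the arithmetic and geometric means,
$$\tau_n(b) = \tau_n(\Phi(b)) \geq n \Delta(W)^{1/2}, \qquad \|\Phi(b)\|_2^2 \geq n \Delta(W).$$
In case (i), $b$ is a contraction, so
$$\|1-b\|_2^2 \leq 2n - 2\tau_n(b) \leq 2n(1 - \Delta(W)^{1/2}) \leq - n \log \Delta(W).$$
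In case (ii), put $s = \tau_n(\log(1 + \epsilon^{-2} f^*f))$. By the trace property $s = \tau(\log(1 + \epsilon^{-2} ff^*))$. Finally, $n \Delta(W) = n \epsilon^2 \exp(s/n) \geq n\epsilon^2 + \epsilon^2 s$.
\end{proof}

The term $\tau(\log(1 + \epsilon^{-2} ff^*))$ in (ii) tends to infinity as $\epsilon \to 0$, unless $f = 0$. So the constant term that is gained by adding $\epsilon^2 1$ is much larger than the perturbation. Both main proofs rest on this.

From now on $\rho : A \to B(H)$ is a fixed weak* continuous contractive representation. The next result is a form of the noncommutative Gleason--Whitney theorem \cite{BL2,Ue}. We include a direct proof.

\begin{proposition}\label{ext}
For each unit vector $\xi \in H$, the functional $\langle \rho(\cdot)\xi,\xi\rangle$ has a unique extension to a state on $M$, and this state is normal. Consequently $\rho$ has a unique positive extension $L : M \to B(H)$, and $L$ is normal.
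\end{proposition}

\begin{proof}
The functional is unital and contractive, so it extends to a state $\psi$. Let $(p_\alpha)$ be a net of projections decreasing to $0$, and let $b_\alpha$ be an outer factor of $1 - \frac34 p_\alpha$. By Lemma \ref{outer} (i) the contractions $b_\alpha$ converge to $1$ in $2$-norm, and hence weak*. Therefore $\psi(b_\alpha) = \langle \rho(b_\alpha)\xi,\xi\rangle \to 1$. Since $|\psi(b_\alpha)|^2 \leq 1 - \frac34 \psi(p_\alpha)$, we get $\psi(p_\alpha) \to 0$. So every state extension is normal. It is unique because $A + A^*$ is weak* dense.

By scaling, for each $\xi \in H$ there is a normal positive functional $\varphi_\xi$ extending $\langle \rho(\cdot)\xi,\xi\rangle$. The normal functionals $\varphi_{\xi,\eta} = \frac14 \sum_{k=0}^3 i^k \varphi_{\xi + i^k \eta}$ depend sesquilinearly on $(\xi,\eta)$, since their restrictions to $A + A^*$ do. Thus $\langle L(x)\xi,\eta\rangle = \varphi_{\xi,\eta}(x)$ defines a normal positive extension of $\rho$. It is the only positive extension, by the first paragraph.
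\end{proof}

We keep the notation $\varphi_\xi = \langle L(\cdot)\xi,\xi\rangle$. Since $L$ is selfadjoint, $\rho$ restricts to a $*$-representation of $\D$. Kadison's inequality $L(h)^2 \leq L(h^2)$, applied to the real and imaginary parts of $x$, gives
\begin{equation}\label{kad}
\|L(x)\xi\|^2 \leq \varphi_\xi(x^*x + xx^*), \qquad x \in M .
\end{equation}
In particular $L(x_k)\xi \to 0$ whenever $(x_k)$ is bounded in $M$ and $\|x_k\|_2 \to 0$.

\section{Rows, columns and the Schwarz inequality}

\begin{proposition}\label{col}
If $v \in M_{m,1}(A)$ is a contraction, then so is $\rho(v)$. The same holds for rows.
\end{proposition}

\begin{proof}
Fix $m$, a unit vector $\xi \in H$, and $\delta > 0$. For contractions $v \in M_{m,1}(A)$ put
$$J(v) = \|\rho(v)\xi\|^2 + \delta \|\Phi(v)\|_2^2 ,$$
and let $S$ be the supremum of $J$. Then $S \leq m + \delta$. It suffices to prove that $S \leq 1 + \delta$, since $\delta$ is arbitrary.

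The value of $J$ does not change if $v$ is multiplied on the left by a unitary in $M_m(\D)$. Since $M_m(\D)$ is finite, the matrix with first column $\Phi(v)$ and other columns zero has a polar decomposition with a unitary factor. Hence we may choose a maximizing sequence of columns $v = (v_1, \ldots, v_m)^{t}$, each of which satisfies $\Phi(v_i) = 0$ for $i \geq 2$.

Consider one such column, an index $i \geq 2$, and $\epsilon > 0$. Let $b$ be an outer factor of $v_i^* v_i + \epsilon^2 1$. Let $v'$ be obtained from $v$ by replacing $v_i$ with $b$, and then dividing the column by $(1+\epsilon^2)^{1/2}$. Then $v'$ is a contraction. Since $v_i b^{-1}$ is a contraction in $A$, we have $\|\rho(v_i)\xi\| \leq \|\rho(b)\xi\|$. Together with Lemma \ref{outer} (ii) this gives
$$(1+\epsilon^2) S \geq (1+\epsilon^2) J(v') \geq J(v) + \delta \epsilon^2 \, \tau\big(\log(1 + \epsilon^{-2} v_i v_i^*)\big).$$
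By concavity, $\log(1 + \epsilon^{-2} t) \geq t \log(1+\epsilon^{-2})$ for $0 \leq t \leq 1$. Therefore
$$\delta \log(1+\epsilon^{-2}) \, \|v_i\|_2^2 \leq S + \epsilon^{-2}(S - J(v)) .$$
Take the limit superior along the maximizing sequence, and then let $\epsilon \to 0$. We find that $\|v_i\|_2 \to 0$ for each $i \geq 2$, and so $\rho(v_i)\xi \to 0$ by (\ref{kad}). Hence
$$S = \lim \, \big( \|\rho(v_1)\xi\|^2 + \delta \|\Phi(v_1)\|_2^2 \big) \leq 1 + \delta .$$

For rows, apply this to the representation $a^* \mapsto \rho(a)^*$ of $A^*$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{main1}}]
Only the Schwarz inequality remains to be proved. We begin with the Pietsch type separation argument used in \cite{PR}. Fix a unit vector $\xi$. The elements
$$\sum_i a_i^* a_i - \Big( \sum_i \|\rho(a_i)\xi\|^2 \Big) 1 , \qquad a_1, \ldots, a_m \in A, \quad m \in \mathbb{N},$$
form a convex cone. By Proposition \ref{col} this cone is disjoint from the open cone of invertible negative elements. So there is a state $\psi$ on $M$ with $\|\rho(a)\xi\|^2 \leq \psi(a^*a)$ for all $a \in A$. Replace $a$ by $1 + \lambda a$, and let $\lambda \to 0$ in $\mathbb{C}$. Comparing first order terms gives $\psi(a) = \langle \rho(a)\xi,\xi\rangle$, so $\psi = \varphi_\xi$ by Proposition \ref{ext}. Arguing in the same way for $A^*$, we obtain
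\begin{equation}\label{schw}
\rho(a)^*\rho(a) \leq L(a^*a), \qquad \rho(a)\rho(a)^* \leq L(aa^*), \qquad a \in A .
\end{equation}

Now let $x = f + g^*$ with $f, g \in A$. Since $L(gf) = \rho(g)\rho(f)$, the cross terms cancel in the identity
\begin{equation}\label{split}
L(x^*x) - L(x)^*L(x) = \big( L(f^*f) - \rho(f)^*\rho(f) \big) + \big( L(gg^*) - \rho(g)\rho(g)^* \big) .
\end{equation}
The right side is positive by (\ref{schw}). The function $x \mapsto \varphi_\xi(x^*x) - \|L(x)\xi\|^2$ is $\sigma$-strong* continuous by (\ref{kad}). The weak* dense subspace $A + A^*$ is also $\sigma$-strong* dense, so this function is nonnegative on $M$.
\end{proof}

{\bf Remark.} It follows that $\|\rho(Z)\| \leq \sqrt{n} \, \|Z\|$ for $Z \in M_n(A)$. By (\ref{schw}), each cyclic subrepresentation $[\rho(A)\xi]$ is also the closure of the range of a contractive module map defined on the Hardy space $H^2(\varphi_\xi)$, the closure of $A$ in the GNS space of $\varphi_\xi$.

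\section{The dilation theorem}

Fix $n$ and a column $\xi = (\xi_1, \ldots, \xi_n)^t \in H^n$. For $F \in M_{m,n}(A)$, with $m$ arbitrary, define
$$K(F) = \langle L(F^*F)\xi,\xi\rangle - \|\rho(F)\xi\|^2 .$$
Our aim is to prove that $K \geq 0$, which is the matrix form of (\ref{schw}). The quadratic form $K$ is the sum of its values on the rows of $F$. Because $\rho$ is a $*$-representation on $\D$, we have
\begin{equation}\label{inv}
K(F + d) = K(F), \qquad K(VF) = K(F)
\end{equation}
for all $d \in M_{m,n}(\D)$ and all isometric matrices $V \in M_{m',m}(\D)$.

Removing constant terms does not preserve operator norm bounds. We therefore work with analytic parts of contractions. Let $\mathcal{Y}$ be the set of all contractions $y \in M_{m,n}(A + A^*)$, for all $m$. Each $y \in \mathcal{Y}$ is uniquely of the form $F + G$, with $F \in M_{m,n}(A_0)$ and $G \in M_{m,n}(A^*)$. We call $F$ the \emph{analytic part} of $y$.

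The first lemma holds for every $A$. It uses the standard device of truncating by an outer multiplier (compare \cite{Pi}).

\begin{lemma}\label{small}
The form $K$ is bounded on the set of analytic parts $F$ of elements of $\mathcal{Y}$. For each $s > 0$ there is an $a > 0$, independent of the number of rows, such that $\|F\|_2^2 < a$ implies $|K(F)| < s$ for all such $F$.
\end{lemma}

\begin{proof}
For $f, g \in A$ put $R(f,g) = L(g^*f) - \rho(g)^*\rho(f)$ and $q_k(f) = \langle R(f,f)\xi_k,\xi_k\rangle$. The operators $R(f,f)$ are positive by (\ref{schw}). Polarizing in $(f,g)$, and applying the Cauchy--Schwarz inequality to each of the four resulting positive operators, we get
$$|\langle R(f,g)\xi_k,\xi_j\rangle| \leq \tfrac12 \big( q_j(f) + q_k(f) + q_j(g) + q_k(g) \big).$$
For a row $f = (f_1, \ldots, f_n)$ over $A$ this yields
$$|K(f)| = \Big| \sum_{j,k} \langle R(f_k,f_j)\xi_k,\xi_j\rangle \Big| \leq (n+1) \sum_{j,k} q_k(f_j) .$$
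By (\ref{split}) and (\ref{schw}), $q_k(f_j) \leq \varphi_{\xi_k}(x^*x)$ for any $x \in f_j + A^*$. Put $\varphi = \sum_k \varphi_{\xi_k}$. Summing over rows, we conclude that
\begin{equation}\label{maj}
|K(F)| \leq (n+1) \, \varphi(\Tr (x^*x)), \qquad x \in F + M_{m,n}(A^*) .
\end{equation}
If $F$ is the analytic part of $y \in \mathcal{Y}$, then taking $x = y$ gives $|K(F)| \leq n(n+1)\|\xi\|^2$.

Next write $y = F + G$, and let $b$ be an outer factor of $(1 + F^*F)^{-1}$. Put
$$x = y(1 - b^*) + Fb^* = F + G(1-b^*) .$$
Then $x \in F + M_{m,n}(A^*)$. Since $y$, $b$ and $Fb^*$ are contractions, $\|x\| \leq 3$. By Lemma \ref{outer} (i),
$$\|1 - b^*\|_2^2 \leq \tau_n(\log(1+F^*F)) \leq \|F\|_2^2 ,$$
so that $\|x\|_2 \leq 2\|F\|_2$. Thus $\Tr(x^*x)$ is a positive element of $M$ with norm at most $9n$ and trace at most $4\|F\|_2^2$. Since $\varphi$ is normal, the second assertion follows from (\ref{maj}).
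\end{proof}

Lemma \ref{outer} (ii) gives little for a row whose left support is small. The next lemma shows that we can avoid such rows by taking random combinations with coefficients in $\D$. It is the only place where Definition \ref{ai} is used. Its fourth moment computation is the usual one behind the noncommutative Khintchine inequality. All random variables below take finitely many values.

\begin{lemma}\label{spread}
Suppose that $\D$ is almost irreducible in $M$, and let $a > 0$. There is a constant $c > 0$ with the following property. Whenever $F \in M_{m,n}(A_0)$ is the analytic part of an element of $\mathcal{Y}$ and $\|F\|_2^2 \geq a$, there is a random row $w \in M_{1,m}(\D)$ with $\Ex(w^*w) = 1$ such that $f = wF$ satisfies
$$\Ex \, \tau\big(\log(1 + \epsilon^{-2} ff^*)\big) \geq c \, \log\Big(1 + \frac{a}{4\epsilon^2}\Big), \qquad \epsilon > 0 .$$
\end{lemma}

\begin{proof}
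A contraction $y \in M_{m,n}(M)$ has $\|y\|_4^4 \leq n$. So by (F3),
\begin{equation}\label{four}
\|F\|_4^4 \leq c_4^4 \, n, \qquad \|\Tr(F^*F)\|_2 \leq \sqrt{n} \, \|F\|_4^2 \leq B := c_4^2 \, n .
\end{equation}
Choose $e$ and $C$ as in Definition \ref{ai}, with $B \, \tau(1-e)^{1/2} \leq a/2$. These choices do not depend on $F$ or $m$.

Let $F_1, \ldots, F_m$ be the rows of $F$, and put $\ell_i = e F_i F_i^* \in M_+$. Since $e$ is central, the trace property gives $\sum_i T(\ell_i) = e \, T(\Tr(F^*F))$. From this and (\ref{four}) we deduce that
\begin{equation}\label{ell}
\sum_i \tau(\ell_i) \geq \frac{a}{2}, \qquad \Big\| \sum_i E(\ell_i) \Big\|_2 \leq CB .
\end{equation}
Also
$$\sum_i \|\ell_i\|_2^2 \leq \sum_i \tau_n((F_i^*F_i)^2) \leq \tau_n\Big( \big(\sum_i F_i^*F_i\big)^2 \Big) = \|F\|_4^4 .$$

Recall that $E(\ell)$ is the element of least $2$-norm in the closed convex hull of the conjugates of $\ell$ by unitaries in $\D$. We may therefore choose independent random unitaries $u_1, \ldots, u_m \in \D$ such that
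$$\|\Ex(u_i \ell_i u_i^*) - E(\ell_i)\|_2 \leq \frac1m .$$
Let $\omega_1, \ldots, \omega_m$ be uniformly distributed on the fourth roots of unity, independent of each other and of the $u_i$. Put $w = (\omega_1 u_1, \ldots, \omega_m u_m)$, so that $\Ex(w^*w) = 1$. Put $f = wF$ and $X = e ff^*$. By (\ref{ell}), $\Ex \, \tau(X) \geq a/2$.

The mean of $\omega_i \bar\omega_j \omega_k \bar\omega_l$ is $1$ if $(i,k) = (j,l)$ or $(i,k) = (l,j)$, and is $0$ otherwise. Averaging over the $\omega_i$ first, we get
$$\Ex \, \tau(X^2) \leq \Ex \, \Big\| \sum_i u_i \ell_i u_i^* \Big\|_2^2 + \|F\|_4^4 .$$
By independence of the $u_i$, the first term on the right is at most
$$\Big\| \sum_i \Ex(u_i \ell_i u_i^*) \Big\|_2^2 + \sum_i \|\ell_i\|_2^2 \leq (1 + CB)^2 + \|F\|_4^4 .$$
Hence $\Ex \, \tau(X^2) \leq B' := (1+CB)^2 + 2c_4^4 \, n$.

Let $p$ be the spectral projection of $X$ for the interval $(a/4,\infty)$. Then
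$$\frac{a}{4} \leq \Ex \, \tau(pX) \leq (B')^{1/2} \, (\Ex \, \tau(p))^{1/2} .$$
So $\Ex \, \tau(p) \geq c := a^2/(16B')$. The lemma follows, because $p$ commutes with $ff^*$ and $p \, ff^* \geq \frac{a}{4} \, p$.
\end{proof}

\begin{proposition}\label{pos}
If $\D$ is almost irreducible in $M$, then $K(F) \geq 0$ for all $m$ and all $F \in M_{m,n}(A)$.
\end{proposition}

\begin{proof}
Fix $\delta > 0$. For $y \in \mathcal{Y}$ with analytic part $F$, put
$$J(y) = -K(F) - \delta \|F\|_2^2 ,$$
and let $S$ be the supremum of $J$ on $\mathcal{Y}$. By Lemma \ref{small}, $0 \leq S < \infty$. It suffices to prove that $S = 0$. Indeed, letting $\delta \to 0$ then shows that $K \geq 0$ on contractions in $M_{m,n}(A_0)$, and the general case follows by scaling and (\ref{inv}).

Suppose that $S > 0$. By Lemma \ref{small} there is an $a > 0$ such that $\|F\|_2^2 \geq a$ whenever $J(y) > S/2$. Let $c$ be the corresponding constant in Lemma \ref{spread}. Fix $\epsilon > 0$ so small that
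\begin{equation}\label{eps}
\delta \, c \, \log\Big(1 + \frac{a}{4\epsilon^2}\Big) \geq S + \|\xi\|^2 + 1 .
\end{equation}
Choose $y = F + G \in \mathcal{Y}$ with $J(y) > \max\{S/2, \, S - \epsilon^2\}$, and let $w$ be the random row provided by Lemma \ref{spread}. Put $f = wF$. Since $\Ex(w^*w) = 1$, the values of $w$, each multiplied by the square root of its probability, are the rows of an isometric matrix over $\D$. Using (\ref{inv}), we have
\begin{equation}\label{avg}
\Ex \, K(f) = K(F), \qquad \Ex \, \|f\|_2^2 = \|F\|_2^2, \qquad \Ex \, (wy)^*(wy) = y^*y .
\end{equation}

For each value of $w$, let $b \in M_n(A)$ be an outer factor of $f^*f + \epsilon^2 1$, and put $k = f b^{-1} \in M_{1,n}(A)$. Define
$$U = \begin{pmatrix} k \\ \epsilon b^{-1} \end{pmatrix}, \qquad \tilde y = U^* \begin{pmatrix} wy \\ \epsilon 1 \end{pmatrix} = b + k^* w G .$$
Since $U^*U = 1$, we have
\begin{equation}\label{bound}
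\tilde y^* \tilde y \leq (wy)^*(wy) + \epsilon^2 1 .
\end{equation}
The matrix $k^* w G$ has entries in $A^*$. Thus the component of $\tilde y$ in $M_n(A_0)$ is $b - \Phi(b)$.

We estimate the two terms of $J$ on this component. The row $k$ is a contraction, so Proposition \ref{col} gives $\|\rho(f)\xi\| = \|\rho(k)\rho(b)\xi\| \leq \|\rho(b)\xi\|$. By (\ref{inv}),
\begin{equation}\label{cost}
K(b - \Phi(b)) = K(b) \leq K(f) + \epsilon^2 \|\xi\|^2 .
\end{equation}
By Lemma \ref{outer} (ii),
\begin{equation}\label{gain}
\begin{split}
\|b - \Phi(b)\|_2^2 &= \|f\|_2^2 + n\epsilon^2 - \|\Phi(b)\|_2^2 \\
&\leq \|f\|_2^2 - \epsilon^2 \, \tau\big(\log(1+\epsilon^{-2} ff^*)\big) .
\end{split}
\end{equation}

For each value of $w$, multiply the matrix $\tilde y$ by the square root of the probability of that value. Stack these matrices one above the other, and divide by $(1+\epsilon^2)^{1/2}$. The result $y'$ is a contraction by (\ref{avg}) and (\ref{bound}), so $y' \in \mathcal{Y}$. Averaging (\ref{cost}) and (\ref{gain}), and using (\ref{avg}), Lemma \ref{spread} and (\ref{eps}), we obtain
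\begin{align*}
(1+\epsilon^2) J(y') &\geq J(y) - \epsilon^2 \|\xi\|^2 + \delta \epsilon^2 \, \Ex \, \tau\big(\log(1+\epsilon^{-2} ff^*)\big) \\
&\geq J(y) + \epsilon^2 (S+1) \\
&> (1+\epsilon^2) S .
\end{align*}
This contradicts the definition of $S$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{main2}}]
Let $W \in M_n(M)$ be positive and invertible, with outer factor $b$. Proposition \ref{pos} holds for every $\xi \in H^n$, so
$$L(W) = L(b^*b) \geq \rho(b)^*\rho(b) \geq 0 .$$
Such $W$ are norm dense in $M_n(M)_+$. Hence $L$ is completely positive. It is also unital, so $\rho = L|_A$ is completely contractive. Since $L$ is normal, its minimal Stinespring representation $\pi$ is normal, and it has the stated property.
\end{proof}

The hypothesis need only hold in corners. This allows, for instance, a diagonal with infinitely many minimal central projections.

\begin{corollary}
The conclusion of Theorem {\rm \ref{main2}} holds if there is a net of projections $p \in \D$, increasing to $1$, such that each $p\D p$ is almost irreducible in $pMp$.
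\end{corollary}

\begin{proof}
The algebra $pAp$ is finite maximal subdiagonal in $pMp$, and $\rho$ restricts to a weak* continuous contractive representation of it on $\rho(p)H$. By Theorem \ref{main2}, $\|\rho(pZp)\| \leq \|Z\|$ for $Z \in M_n(A)$, where $p$ multiplies each entry. Since $\rho(p)$ increases to $1$, $\rho$ is completely contractive. It therefore has a completely positive extension to $M$ by Arveson's extension theorem. This extension equals $L$ by Proposition \ref{ext}, so it is normal, and we finish as before.
\end{proof}

{\bf Remark.} The conclusion of Theorem \ref{main2} holds for any $A$ that satisfies the conclusion of Lemma \ref{spread}. The difficulty in general is that the step in Proposition \ref{pos} turns one row into $n$ rows. It keeps $F^*F$ under control, but $\sum_i F_i F_i^*$ may concentrate on a projection of small trace. For columns no new rows appear, which is why Theorem \ref{main1} needs no hypothesis. Our results do not decide complete contractivity for a general antisymmetric subdiagonal algebra in a II$_1$ factor.

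\end{document}
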